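\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{mprop}{Main Proposition}
\newtheorem*{slemma}{Symmetry Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bet}{\mathrm{b}_1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The signature of positive braids via small eigenvalues]{The signature of positive braids is linearly bounded: a proof by counting eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive braids, signature, Seifert form}
\subjclass[2020]{57K10}

\begin{abstract}
We give a short proof of Feller's theorem that the signature of a positive braid is linearly bounded by its first Betti number. The proof applies the spectral theorem to the standard symmetrized Seifert form, and it gives the factor $\frac18$ in place of $\frac1{100}$.
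\end{abstract}

\maketitle

\section{Introduction}

We write $a_1,\dots,a_{b-1}$ for Artin's generators of the braid group on $b$ strands. A braid is \emph{positive} if it is a product $\beta=a_{s_1}\cdots a_{s_l}$ of generators, without inverses; the number $l=l(\beta)$ is its \emph{length}. We compare two invariants of the closure of $\beta$. The \emph{first Betti number} $\bet(\beta)$ is the least first Betti number of a possibly disconnected Seifert surface. The \emph{signature} $\sigma(\beta)$ is the signature of the symmetrized Seifert form~\cite{Trotter,Murasugi}, normalized so that $\sigma(a_1^n)=1-n$ for $n\geq1$.

Feller proved that $-\sigma(\beta)\geq\frac1{100}\bet(\beta)$ for all positive braids~\cite[Theorem~1]{Feller15}. The purpose of this note is to give an elementary proof of this result, in the following stronger form.

\begin{thm}\label{thm:main}
Every positive braid $\beta$ satisfies $-\sigma(\beta)\geq\frac18\bet(\beta)$.
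\end{thm}

Let us review what is known. Rudolph showed that $\sigma(\beta)<0$ whenever $\bet(\beta)>0$~\cite{Rudolph}, and Stoimenow found a lower bound for $-\sigma$ of order $\bet^{1/3}$~\cite{Stoimenow}. Feller's linear bound rests on a reduction to $4$-braids, a case analysis of words of length four, and the signatures of torus links. Three further proofs have appeared, all based on the signature formula of Gordon and Litherland~\cite{GordonLitherland}. The shortest is by Baader, Dehornoy and Liechti~\cite{BDL}. It applies to all positive links and gives the factor $\frac1{24}$ using the four color theorem, or $\frac1{30}$ using five colors. Feller reached $\frac18$ through sharp bounds for $3$-braids and $4$-braids~\cite{Feller18}. The best known factor is $\frac14$, which Greene and Liechti obtained by a detailed study of submatrices of Goeritz matrices~\cite{GreeneLiechti}. Counterexamples to the factor $\frac12$ conjectured in~\cite{Feller15} are reported in a recent preprint~\cite{Stanggassinger}.

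Thus the inequality in Theorem~\ref{thm:main} is known, and our contribution is its proof. It needs no Gordon--Litherland formula, no graph coloring, no braid relations and no results about braids on few strands.

As in~\cite{Feller15}, there are two consequences. By Kauffman and Taylor, the topological slice genus of a knot is at least $\frac12|\sigma|$~\cite{KauffmanTaylor}. This gives the first.

\begin{corollary}
If a knot of genus $g$ is the closure of a positive braid, then its topological slice genus is at least $\frac g8$.\qed
\end{corollary}

The second concerns the \emph{asymptotic signature} $\widetilde\sigma(\beta)=\lim_{n\to\infty}\sigma(\beta^n)/n$, which exists by~\cite[Proposition~5.1]{GambaudoGhys}. It contains \cite[Theorem~2]{Feller15}, where the factor is $\frac1{16}$.

\begin{corollary}\label{cor:asymptotic}
Every positive braid $\beta$ satisfies $-\widetilde\sigma(\beta)\geq\frac18l(\beta)$.
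\end{corollary}

We obtain Theorem~\ref{thm:main} by counting the small eigenvalues of one operator. Fix a positive word for $\beta$ in which every generator occurs. The first real homology of its standard Seifert surface is a Euclidean space $V=V_1\oplus\dots\oplus V_{b-1}$, with one orthogonal summand for each generator. The negative of the symmetrized Seifert form is $\ip{x+Ax}{y}$, where $A$ is a self-adjoint operator with
\begin{equation}\label{eq:neighbors}
A(V_i)\subset V_{i-1}\oplus V_{i+1}\qquad(V_0=V_b=0).
\end{equation}
We call $A$ the \emph{linking operator} of the word. Eigenvalues are always counted with multiplicity.

\begin{mprop}
If every generator occurs at least twice in a positive word of length $l$, then its linking operator has at least $\frac l8$ eigenvalues in the interval $(-1,1)$.
\end{mprop}

Small eigenvalues matter because the large ones cancel in pairs.

\begin{slemma}
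The number of eigenvalues of $A$ in $(-1,1]$ is $-\sigma(\beta)$.
\end{slemma}

Section~\ref{sec:deduction} proves the Symmetry Lemma and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:asymptotic}. Section~\ref{sec:seifert} describes $A$ and verifies~\eqref{eq:neighbors}. Section~\ref{sec:count} proves the Main Proposition by exhibiting $l$ vectors that $A$ shortens on average.

Several ingredients have precedents. The symmetry of the spectrum is the one familiar from bipartite graphs and from A'Campo's work on Coxeter transformations~\cite{ACampo}. Inequality~\eqref{eq:count} below says that the faces of a braid diagram have at most four sides on average. Such face counts underlie~\cite{BDL} and~\cite{GreeneLiechti}, the closest earlier work, and our numbers $|u_p|^2-|w_p|^2$ are diagonal entries of the Goeritz matrices used there. Those papers select faces that span a subspace on which the form can be controlled. We replace this selection by a sum over all crossings. Estimating eigenvalues by summing over a family of test vectors is a standard device in spectral geometry; see Kr\"oger~\cite{Kroger}.

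\section{From small eigenvalues to signature}\label{sec:deduction}

Here we take~\eqref{eq:neighbors} and the Main Proposition for granted and derive the other results of the introduction.

\begin{proof}[Proof of the Symmetry Lemma]
Let $J$ act on $V_i$ as multiplication by $(-1)^i$. By~\eqref{eq:neighbors} we have $JAJ^{-1}=-A$, so $A$ has as many eigenvalues $\lambda<-1$ as eigenvalues $\lambda>1$. Since $-\sigma(\beta)$ is the signature of $1+A$, we get
\[
-\sigma(\beta)=\#\{\lambda>-1\}-\#\{\lambda<-1\}=\#\{-1<\lambda\leq1\}.\qedhere
\]
\end{proof}

Together with the Main Proposition, this gives
\begin{equation}\label{eq:length}
-\sigma(\beta)\geq\tfrac18l(\beta)\quad\text{if every generator occurs at least twice.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a positive word for $\beta$. If every generator occurs at least twice, then~\eqref{eq:length} suffices, because the standard Seifert surface shows that $\bet(\beta)\leq l-b+1\leq l$. Otherwise, the closure of $\beta$ is a split union or a connected sum of the closures of two positive braids on fewer strands. Under both operations $\sigma$ is additive~\cite[Section~7]{Murasugi}, and $\bet$ is subadditive since Seifert surfaces can be joined in the same way. The theorem follows by induction on $b$, the case $b=1$ being trivial.
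\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
By additivity under split unions, we may assume that every generator occurs in $\beta$. Then~\eqref{eq:length} applies to $\beta^n$ for all $n\geq2$.
\end{proof}

\section{Seifert forms and fence diagrams}\label{sec:seifert}

For the rest of the note, fix a word $\beta=a_{s_1}\cdots a_{s_l}$ in which every generator occurs. We call the positions $1,\dots,l$ \emph{crossings}, and we say that the crossing $p$ lies in \emph{column} $s_p$. Let $p'$ be the next crossing after $p$ in the same column, where the word is read cyclically. Then $p\mapsto p'$ is a permutation of the crossings.

The standard Seifert surface $F$ consists of a stack of $b$ parallel discs and, for each crossing $p$, a half-twisted band from disc $s_p$ to disc $s_p+1$. It retracts to the \emph{fence diagram}, a graph with a vertical line for each disc and a rung for each band; see Figure~\ref{fig:fence}.

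\begin{figure}[ht]
\centering
\setlength{\unitlength}{1pt}
\begin{picture}(120,110)
\multiput(0,0)(40,0){4}{\line(0,1){110}}
\put(40,12){\line(1,0){40}}\put(58,14){\scriptsize 1}
\put(0,24){\line(1,0){40}}\put(18,26){\scriptsize 2}
\put(80,36){\line(1,0){40}}\put(98,38){\scriptsize 3}
\put(40,48){\line(1,0){40}}\put(58,50){\scriptsize 4}
\put(0,60){\line(1,0){40}}\put(18,62){\scriptsize 5}
\put(0,72){\line(1,0){40}}\put(18,74){\scriptsize 6}
\put(40,84){\line(1,0){40}}\put(58,86){\scriptsize 7}
\put(80,96){\line(1,0){40}}\put(98,98){\scriptsize 8}
\end{picture}
\caption{The fence diagram of $a_2a_1a_3a_2a_1a_1a_2a_3$. In the middle column, $1'=4$, $4'=7$ and $7'=1$.}
\label{fig:fence}
\end{figure}

Let $e_1,\dots,e_l$ be the standard orthonormal basis of $\R^l$. A cycle in the fence diagram is determined by the signed number of times it traverses each rung. This identifies $H_1(F;\R)$ with
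\[
V=\{x\in\R^l : \text{the coordinates of $x$ in each column sum to zero}\}.
\]
Let $V_i\subset V$ consist of the vectors supported in column $i$, and set
\[
u_p=e_p-e_{p'}\in V_{s_p}.
\]
The $u_p$ with $p<p'$ are the small rectangles of the diagram. They are called \emph{bricks}, and they form a basis of $V$.

Let $Q$ be the negative of the symmetrized Seifert form of $F$. Its value on two bricks $u_p$ and $u_q$ is given by the following well-known rules; see \cite[Section~2]{Baader} or~\cite{Collins}.
\begin{enumerate}
\item[(i)] If $s_p=s_q$, then $Q(u_p,u_q)=\ip{u_p}{u_q}$. That is, the value is $2$ for equal bricks, $-1$ for consecutive bricks, and $0$ otherwise.
\item[(ii)] If $|s_p-s_q|\geq2$, then $Q(u_p,u_q)=0$.
\item[(iii)] If $|s_p-s_q|=1$, then
\[
Q(u_p,u_q)=\begin{cases}
s_q-s_p&\text{if }p<q<p'<q',\\
s_p-s_q&\text{if }q<p<q'<p',\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
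We recall the reasons. Rule (i) is the form of a torus link on two strands. In (ii), the two curves are separated by a plane. In (iii), they lie on opposite sides of the plane of their common disc, which they cross along chords. If the chords are disjoint, the curves are unlinked. If the chords intersect, one push-off separates the curves, and the other has linking number $\pm1$ according to the sign of the intersection. The overall sign in (iii) is a convention: it changes if the rungs of every other column are oriented the opposite way.

The linking operator $A\colon V\to V$ is defined by
\[
\ip{Ax}{y}=Q(x,y)-\ip xy\qquad\text{for }x,y\in V.
\]
It is self-adjoint, and (i) and (ii) give~\eqref{eq:neighbors}. To restate (iii), let $N_p$ be the set of crossings in the columns $s_p\pm1$ that one passes when reading the word cyclically from $p$ to $p'$, and set
\[
w_p=\sum_{r\in N_p}(s_r-s_p)\,e_r\in\R^l.
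\]
In Figure~\ref{fig:fence}, for example, $w_1=e_3-e_2$, $w_4=-e_5-e_6$ and $w_7=e_8$. As $p$ runs through a column, the sets $N_p$ partition the crossings of the neighboring columns.

\begin{lemma}\label{lem:projection}
For every crossing $p$, the vector $Au_p$ is the orthogonal projection of $w_p$ to $V$.
\end{lemma}

\begin{proof}
Suppose first that $p<p'$. We check that $\ip{Au_p}{u_q}=\ip{w_p}{u_q}$ for every brick $u_q=e_q-e_{q'}$. Both sides vanish unless $|s_p-s_q|=1$. In that case, the right side is $s_q-s_p$ if of $q,q'$ only $q$ lies between $p$ and $p'$, it is $s_p-s_q$ if only $q'$ does, and it is $0$ otherwise. This agrees with (iii).

The statement for the last crossing of a column follows by linearity. Indeed, the $u_p$ of a column sum to zero, while the sum of its $w_p$ is constant on every column and hence orthogonal to $V$.
\end{proof}

\section{Small eigenvalues of the linking operator}\label{sec:count}

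Each crossing belongs to at most two of the sets $N_p$, one for each neighboring column. Therefore
\begin{equation}\label{eq:count}
\sum_p|w_p|^2=\sum_p\#N_p\leq2l.
\end{equation}
So $A$ does not lengthen the vectors $u_p$ on average. To gain a definite amount, we pass to differences: consecutive vectors $u_p$ and $u_{p'}$ share a rung, whereas $w_p$ and $w_{p'}$ share none.

\begin{proof}[Proof of the Main Proposition]
By assumption, $p'\neq p$ for all $p$. Set
\[
x_p=u_p-u_{p'}=e_p-2e_{p'}+e_{p''}\in V.
\]
Then $|x_p|^2$ equals $6$, or $8$ if $p''=p$. Since $N_p$ and $N_{p'}$ are disjoint, Lemma~\ref{lem:projection} gives
\[
|Ax_p|^2\leq|w_p-w_{p'}|^2=|w_p|^2+|w_{p'}|^2.
\]
Summing over $p$ and using~\eqref{eq:count}, we find
\begin{equation}\label{eq:gain}
\sum_p\bigl(|x_p|^2-|Ax_p|^2\bigr)\geq6l-4l=2l.
\end{equation}
Next, let $P$ be the isometry of $\R^l$ with $Pe_{p'}=e_p$. For every unit vector $v$, the triangle inequality gives
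\begin{equation}\label{eq:sixteen}
\sum_p\ip{x_p}{v}^2=|v-2Pv+P^2v|^2\leq16.
\end{equation}
Finally, expand the $x_p$ in an orthonormal basis $(v_j)$ of $V$ with $Av_j=\lambda_jv_j$. Then~\eqref{eq:gain} becomes
\[
\sum_j(1-\lambda_j^2)\sum_p\ip{x_p}{v_j}^2\geq2l.
\]
An index $j$ with $|\lambda_j|\geq1$ contributes at most $0$ to this sum. By~\eqref{eq:sixteen}, an index with $|\lambda_j|<1$ contributes at most $16$. Hence there are at least $\frac{2l}{16}=\frac l8$ indices of the second kind.
\end{proof}

\end{document}
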